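# Uniform closed form of the return probability on Bethe and hyperbolic lattices degenerating onto a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the return probability of a random walk on a Bethe lattice in which the jumps leaving a line have a small weight $\varepsilon$. The result is a closed form in two ${}_0F_2$ functions, with relative error $O(\varepsilon^{1/3}+t^{-1/2})$ uniformly in the time $t$. It joins the $t^{-1/2}$ law of the line to the $t^{-3/2}$ law of the tree at times of order $\varepsilon^{-4/3}$. The same formula is proved for jumps of any finite range and on every non-elementary hyperbolic group, where closed loops may be present. The spectral radius and the density of states near the band edge are also found.

---

The Bethe lattice (BL), the infinite tree with $z$ bonds at each site, is the Cayley graph of the free product of $z$ groups of order two. It is the simplest hyperbolic lattice. Others, such as the tilings of the hyperbolic plane given by surface groups, contain closed loops, and the usual recursion on branches does not apply to them.

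The isotropic walk on the BL has a long history [1–3]. Giacometti [4] expressed its return probability through a Gauss hypergeometric function, and so explained why the long-time law $C\rho^t t^{-3/2}$ is singular at $z=2$: the limits $t\to\infty$ and $z\to2$ do not commute. That law has since been proved for finite-range walks on trees [6], following the anisotropic case [5], and all its corrections are known there [7]. Gouëzel and Lalley [8] and Gouëzel [9] proved it for symmetric walks on Fuchsian and on all non-elementary hyperbolic groups. These theorems concern a fixed walk, and on lattices with loops they do not give $C$ or $\rho$ explicitly. Walks degenerating to an elementary subgroup were studied in [10], for their entropy and drift.

No lattice has $2<z<3$, so an actual passage to the line has to be made by weakening bonds. The aim of this note is a closed form which describes that passage at all long times, on the BL and on every hyperbolic group. It is given in eqs. (21)–(23). For these walks it determines $C$ and $\rho$ asymptotically, and it holds however the two limits are taken. The method is to cut the lattice so that the Green function obeys an exact equation on a single line.

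Let $\Gamma$ be a non-elementary hyperbolic group with identity $e$, and let $H$ be a maximal infinite virtually cyclic subgroup. The cosets $xH$ will be called *lines*. On the BL one may take for $H$ the subgroup generated by two of the $z$ generators. Let $\mu$ and $\nu$ be symmetric, finitely supported probability measures, such that the support of $\mu$ generates $H$ and $\nu(H)=0$. A function $k$ on the group is identified with the kernel $k(x,y)=k(x^{-1}y)$. The master equation is

$$
P_{x,e}(t+1)=\frac1{1+\varepsilon}\sum_y W(x,y)P_{y,e}(t),\qquad W=\mu+\varepsilon\nu, \tag{1}
$$

and the return probability is $P(t)=(1+\varepsilon)^{-t}W^t(e,e)$. We assume either that $\mu$ is aperiodic, and put $p=1$, or that the walk (1) returns only at even times, and then put $p=2$ and take $t$ even. Throughout, $\varepsilon$ is small, and the constants $c$, $C$ and those in $O(\cdot)$ are independent of $\varepsilon$ and $t$.

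Two numbers will enter the result. The first describes one line. Suppose $H$ contains $\mathbb Z$ with index $\ell$. Fourier transformation turns $\mu$ into an $\ell\times\ell$ Hermitian matrix depending on a wave number $k$. As on any connected periodic chain, the eigenvalue $1$ is simple and occurs only at $k=0$, on a branch $1-Dk^2+O(k^4)$ with $D>0$. Put $A=1-\mu$ on $\ell^2(H)$. Integration over $k$ gives

$$
(u^2+A)^{-1}(e,e)=\frac au+O(1),\qquad a=\frac1{2\ell\sqrt D}, \tag{2}
$$

for bounded $u$ in any sector $|\arg u|\le\varphi<\pi/2$. The second number is the weight for leaving a line and coming straight back, and the two together fix an energy scale:

$$
\sigma^2=\sum_{\substack{s,s'\in\Gamma,\ h\in H\\ shs'\in H}}\nu(s)\nu(s')>0,\qquad 
\Delta=\Big(\frac{a\sigma^2\varepsilon^2}{2}\Big)^{2/3}. \tag{3}
$$

We shall see that the sum is finite.

We begin with the geometry of the lines. Choose a finite symmetric set $S\subset\Gamma\setminus H$ which contains the support of $\nu$ and generates $\Gamma$ together with $H$. Form the multigraph whose vertices are the lines and whose edges are the *bonds* $\{x,xs\}$, $s\in S$. Let $d$ be its distance.

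We use two results of Osin. First, $\Gamma$ is hyperbolic relative to $H$ [11, Corollary 1.7]. Second, there is consequently a constant $K$ with the following property [12, Proposition 3.2]. Take a closed polygon with $j$ sides in the Cayley graph of $\Gamma$ with generators $S\cup(H\setminus\{e\})$. Suppose each side is either a $(2,1)$-quasigeodesic, or a marked $H$-edge whose line contains no other $H$-edge of the polygon. Then the labels of the marked sides have total word length in $H$ at most $Kj$. Here a $(2,1)$-quasigeodesic is a path in which each subpath has length at most one plus twice the distance between its ends.

A path in the graph of lines lifts to this Cayley graph by inserting $H$-edges between successive bonds. A geodesic lifts to a $(2,1)$-quasigeodesic, since a subpath with $j$ bonds has length at most $2j+1$ and its ends are at distance at least $j$.

A circuit (simple cycle) of length $j$ lifts to a word $s_1h_1\cdots s_jh_j$ in which all nontrivial $h_i$ can be marked, so that $\sum|h_i|\le2Kj$. Hence *at most $C^j$ circuits of length $j$ pass through a given bond*. This is a quantitative form of Bowditch's fineness [13]. The case $j=2$ shows that the sum in (3) is finite.

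Now fix distinct lines $Y,Y'$ at distance $n$. Let $F$ be the set of first bonds of all geodesics from $Y$ to lines $Z$ satisfying

$$d(Z,Y')<d(Z,Y)+n.$$

For such a $Z$, a geodesic from $Z$ to $Y'$ avoids $Y$. The triangle $YZY'$ therefore lifts to a polygon with at most six sides, whose side in $Y$ is trivial or can be marked. So the geodesics to $Z$ and to $Y'$ leave $Y$ within distance $6K$ of each other, and $|F|\le C$.

Let $U$ be the set of lines reached from $Y$ by a geodesic beginning in $F$. Then $Y\notin U$ and $Y'\in U$, and

$$
d(Z,Y')=d(Z,Y)+n\qquad\text{for } Z\notin U. \tag{4}
$$

Consider a bond from $Z\notin U$ to $Z'\in U$, and call $k=d(Y,Z)$ its depth. A geodesic from $Y$ to $Z$, and one from $Y$ to $Z'$ beginning in $F$, meet only at $Y$, since otherwise $Z$ would be in $U$. So the bond either belongs to $F$ or lies on a circuit of length at most $2k+2$ through a bond of $F$. There are thus at most $C_1^{k+1}$ such bonds of depth $k$, with $C_1\ge1$ independent of $Y,Y'$.

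Let $\chi$ be the indicator of the sites of the lines in $U$, and put $J_{YY'}(y,y')=\nu(y,y')[\chi(y')-\chi(y)]$. By (4), a bond of depth $k$ in either orientation has $d(Y,yH)+d(y'H,Y')\ge n+2k-1$. With $\theta=1/(2C_1)$ and $M=4C_1$ we obtain

$$
\sum_{y,y'}|J_{YY'}(y,y')|\,\theta^{\,d(Y,yH)+d(y'H,Y')}\le2\sum_{k\ge0}C_1^{k+1}\theta^{\,n+2k-1}\le M\theta^{\,n-1}. \tag{5}
$$

The construction involves no choices, so it commutes with left translations.

We now introduce the Green function $\mathcal G=(E-W)^{-1}$ and write $G(E)=\mathcal G(e,e)$. Since $\chi$ commutes with $\mu$, the geometric resolvent identity reads $[\mathcal G,\chi]=\varepsilon\mathcal G[\nu,\chi]\mathcal G$. For $x\in Y$ and $x'\in Y'$ this is

$$
\mathcal G(x,x')=\varepsilon\sum_{y,y'}\mathcal G(x,y)J_{YY'}(y,y')\mathcal G(y',x'). \tag{6}
$$

These equations determine the Green function between different lines from its values on one line. To see this, let $b$ be any bounded function on $H$, put $\beta=\sup|b|$, and let $b_Y$ be the corresponding kernel on the line $Y$. We seek a solution of (6) with diagonal blocks $b_Y$ and off-diagonal blocks $b_YT_{YY'}b_{Y'}$. It suffices that

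$$
T_{YY'}(x,x')=\varepsilon\sum_{y,y'}L_{Y,yH}(x,y)\,J_{YY'}(y,y')\,L'_{y'H,Y'}(y',x'), \tag{7}
$$

where $L_{YY}=L'_{YY}=1$, while $L_{YZ}=T_{YZ}b_Z$ and $L'_{YZ}=b_YT_{YZ}$ for $Z\ne Y$.

Give the translation-invariant families $T$ the norm

$$\|T\|=\sup_{Y\ne Y'}\theta^{1-d(Y,Y')}\sum_{x,x'}|T_{YY'}(x,x')|.$$

If $\|T\|\le M\varepsilon$ and $Z\neq Y$, the columns of $L_{YZ}$ and the rows of $L'_{YZ}$ have $\ell^1$ norm at most $(M\varepsilon\beta/\theta)\,\theta^{d(Y,Z)}$. Suppose $\varepsilon\beta<\theta/(4M)$. By (5), the right side of (7) then maps this ball into itself, with Lipschitz constant at most $2M\varepsilon\beta/\theta\le1/2$. Its fixed point is holomorphic in $b$, being a uniform limit of polynomials. Separating the terms with $y\in Y$ and $y'\in Y'$ gives $T=\varepsilon\nu+O(\varepsilon^2\beta)$.

Define the self-energy $\Sigma(b)=\varepsilon\sum_{Y\ne H}\nu_{HY}\,b_Y\,T_{YH}$, where $\nu_{HY}$ is the block of $\nu$ from $H$ to $Y$. It is an invariant kernel on $H$, holomorphic in $b$ with values in $\ell^1(H)$, and

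$$
\Sigma(b)(h)=\varepsilon^2\sum_{\substack{s,s'\in\Gamma,\ h'\in H\\ sh's'=h}}\nu(s)\,b(h')\,\nu(s')+O_{\ell^1}(\varepsilon^3\beta^2). \tag{8}
$$

The first term involves only a fixed finite set of $h$ and $h'$. In the language of free probability, $\Sigma$ is Voiculescu's operator-valued $R$-transform [14]. What matters here is that it converges under a bound on the *entries* of $b$, which near the band edge are much smaller than its operator norm.

For $5/4\le E\le3/2$ the solution just constructed is the true one when $b=\mathcal G|_H$. Indeed, expansion in $\varepsilon\nu$ gives $|\mathcal G(x,x')|\le8\theta^{d(xH,x'H)}$, and the constructed solution obeys the same bound. Let $\delta$ be the supremum of their difference divided by $\theta^{d(xH,x'H)}$. Then (5) and (6) give $\delta\le16M\varepsilon\theta^{-1}\delta$, so $\delta=0$. The $H\times H$ block of $(E-W)\mathcal G=1$ is therefore the exact equation

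$$
\big[E-\mu-\Sigma(b)\big]\,b=1. \tag{9}
$$

We next follow the solution of (9) to the band edge. Let $m(b)=\sum_h\Sigma(b)(h)$ and introduce a parameter $u$ by $E=1+u^2+m(b)$. Then (9) becomes

$$
b=(u^2+A-\xi)^{-1},\qquad \xi=\Sigma(b)-m(b)\,1. \tag{10}
$$

Fix $\pi/3<\varphi<\pi/2$ and take $u$ in the region

$$
|\arg u|<\varphi,\qquad \tfrac12\sqrt\Delta<|u|<2. \tag{11}
$$

Put $R=(|u|^2+A)^{-1}$, and give invariant operators on $\ell^2(H)$ the norm $\|\xi\|_u=\|R^{1/2}\xi R^{1/2}\|$. In the sector, $|u^2+x|\ge c(|u|^2+x)$ for $x\ge0$. So if $\|\xi\|_u<c/2$, the first equation in (10) gives

$$b=R^{1/2}QR^{1/2},\qquad \|Q\|\le C.$$

By (2), $\beta\le CR(e,e)\le C/|u|$. Thus $\varepsilon\beta=O(\varepsilon^{1/3})$ and $\Sigma(b)$ is defined.

Let $V_h$ be right translation by $h\in H$. Writing $h$ as a word in the support of $\mu$ gives $\|(V_h-1)\psi\|^2\le C_h\langle\psi,A\psi\rangle$, whence $\|(V_h-1)R^{1/2}\|^2\le C_h$. For each fixed $h$ it follows that

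$$
\|V_h-1\|_u=O(|u|^{-1}),\qquad b(h)-b(e)=O(|u|^{-1/2}). \tag{12}
$$

Apply the first bound to the first term of (8), and the bound $\|k\|_u\le|u|^{-2}\|k\|_{\ell^1}$ to the remainder. This gives

$$
\|\Sigma(b)-m(b)1\|_u\le C\big(\varepsilon^2|u|^{-2}+\varepsilon^3|u|^{-4}\big)\le C\varepsilon^{1/3}.
$$

The map $\xi\mapsto\Sigma(b)-m(b)1$ is holomorphic on the ball $\|\xi\|_u<c/2$. By Cauchy's estimate it is a contraction of the ball of half that radius. Its fixed point has $\|\xi\|_u=O(\varepsilon^{1/3})$. As the uniform limit of the iterates of $\xi=0$, it is holomorphic in $u$ and real for real $u$.

Write $g(u)=b(e)$ for this solution. Since $Q$ differs from its value at $\xi=0$ by $O(\varepsilon^{1/3})$, eq. (2) gives the first relation below. Eqs. (8) and (12) give $m=\varepsilon^2\sigma^2g+O(\varepsilon^2|u|^{-1/2}+\varepsilon^3|u|^{-2})$, and hence the second:

$$
g(u)=\frac au\big[1+O(\varepsilon^{1/3}+|u|)\big],\qquad 
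E(u)=1+u^2+\frac{a\sigma^2\varepsilon^2}{u}+O(\varepsilon^{5/3}). \tag{13}
$$

Both hold uniformly in (11). For $5/4\le E\le3/2$ the true Green function solves (10) with $u$ real and $\|\xi\|_u=O(\varepsilon^2)$, so it is this fixed point. Thus

$$
G(E(u))=g(u) \tag{14}
$$

on an interval of real $u$.

In scaled form, (13) says that

$$E(\sqrt\Delta\,v)=1+\Delta\big[f(v)+O(\varepsilon^{1/3})\big],\qquad f(v)=v^2+\frac2v=3+(v-1)^2\Big(1+\frac2v\Big).$$

Since $f'(1)=0$ and $f''(1)=6$, Cauchy's estimate shows that $E(u)$ has a real critical point $u_0=\sqrt\Delta\,[1+O(\varepsilon^{1/3})]$. Its value is

$$
E_c=E(u_0)=1+3\Delta+O(\varepsilon^{5/3}). \tag{15}
$$

Now put $u=u_0v$ and write $E=E_c+\Delta[f(v)-3+q(v)]$. We have $q=O(\varepsilon^{1/3}|v|^2)$ in (11), and $q(1)=q'(1)=0$. Consider the convex wedge $|\arg(v-1)|\le\pi/3$, $|u_0v|\le1$. Cauchy's estimate on discs of radius $c|v|$ gives $q''=O(\varepsilon^{1/3})$ there, and so

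$$
\begin{gathered}
|q|\le C\varepsilon^{1/3}|v-1|^2,\qquad |q'|\le C\varepsilon^{1/3}|v-1|,\\
\frac{dg}{dv}=-\frac{a}{\sqrt\Delta\,v^2}\big[1+O(\varepsilon^{1/3}+\sqrt\Delta\,|v|)\big].
\end{gathered} \tag{16}
$$

For real $v>1$ we have $f'\ge2(v-1)$, so $E$ is increasing. By (14), $G$ then continues analytically, with real values, down to $E_c$. Stieltjes inversion excludes a top of the spectrum above $E_c$. At $E_c$ the derivative of $G$ diverges, because $dg/dv\ne0$ at $v=1$. Hence $E_c$ is the top of the spectrum. As $W$ has nonnegative entries, the spectral radius of the walk is $\rho=E_c/(1+\varepsilon)$.

In the upper half of the wedge,

$$\operatorname{Im}f=2\operatorname{Im}v\,(\operatorname{Re}v-|v|^{-2})\ge|v-1|\operatorname{Im}v,$$

whereas $|\operatorname{Im}q|\le C\varepsilon^{1/3}|v-1|\operatorname{Im}v$. So $\operatorname{Im}E>0$ there, and by analytic continuation (14) holds in the whole wedge.

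We can now extract the return probability. Integration by parts along a contour around the spectrum gives

$$
W^t(e,e)=-\frac1{2\pi i\,(t+1)}\oint E^{t+1}\,dG. \tag{17}
$$

Put $\tau=\Delta t$ and $r=\max(1,\tau^{-1/2})$. Let $\mathcal C$ be the path $v=r+ye^{\pm i\pi/3}$, $y\ge0$, oriented upwards. Direct calculation gives

$$
\begin{aligned}
\operatorname{Re}f-3&=-y^2\Big[\frac12+\frac{1-y}{1+y+y^2}\Big]\le-\frac{y^2}3 &&(r=1),\\
\operatorname{Re}f-3&\le 2r^2-\frac{y^2}4 &&(r\ge1).
\end{aligned} \tag{18}
$$

We may suppose $t$ large, since bounded $t$ only affects the constant in the final error. Truncate $\mathcal C$ at $u_0y=\kappa$, with $\kappa$ small and fixed. Its image in the $E$ plane ends near the points $1+\kappa^2e^{\pm2\pi i/3}$, which lie inside the unit circle and off the real axis.

If $p=1$, the spectrum stays a fixed distance above $-1$. For small $\kappa$ we can then close the contour by an arc centred at $0$ which avoids the spectrum. If $p=2$, $G$ is odd. We then add the image of the path under $E\to-E$, which contributes equally, and join the two by arcs. In both cases the arcs contribute $O(e^{-ct})$. When $r=1$ the contour touches $E_c$ and is understood as the limit $r\downarrow1$.

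The integral to compare with is

$$
I(\tau)=\frac1{2\pi i}\int_{\mathcal C}e^{\tau[f(v)-3]}\frac{dv}{v^2}
=e^{-3\tau}\sum_{k\ge0}\frac{(2\tau)^k}{k!}\,\frac{\tau^{(k+1)/2}}{2\,\Gamma\big(\frac{k+3}2\big)}. \tag{19}
$$

The series follows by expanding $e^{2\tau/v}$ and using Hankel's integral for the gamma function in the variable $\tau v^2$. Its terms are positive, and the saddle point $v=1$ gives $I(\tau)\sim(12\pi\tau)^{-1/2}$ for large $\tau$. Hence $I(\tau)$ lies between two constant multiples of $\min(\tau^{1/2},\tau^{-1/2})$.

On the truncated path $|f-3|\le3|v-1|^2$. So (16) gives $(E/E_c)^{t+1}=e^{\tau(f-3)+\eta}$, with

$$
|\eta|\le C\tau|v-1|^2\big(\varepsilon^{1/3}+t^{-1}+\Delta|v-1|^2\big)\le\frac{\tau|v-1|^2}{20}.
$$

The last inequality holds once $\kappa$, $\varepsilon$ and $1/t$ are small. The normalized integrand $-(\sqrt\Delta/a)(E/E_c)^{t+1}dg/dv$ therefore differs from that of (19) by at most

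$$
C|v|^{-2}\,e^{\tau(\operatorname{Re}f-3)+|\eta|}\,\big(|\eta|+\varepsilon^{1/3}+\sqrt\Delta\,|v|\big). \tag{20}
$$

If $\tau\ge1$, then $|v-1|=y$ and the exponential is at most $e^{-\tau y^2/4}$. The integral of (20) is then $O(\tau^{-1/2}(\varepsilon^{1/3}+t^{-1}))$.

If $\tau<1$, put $y=rs$. The exponential is at most $Ce^{-s^2/8}$, the last bracket is at most $C(1+s)^4(\varepsilon^{1/3}+t^{-1/2})$, and $|v|^{-2}dy\le\tau^{1/2}ds$. The integral of (20) is then $O(\tau^{1/2}(\varepsilon^{1/3}+t^{-1/2}))$.

By (18), the discarded ends of $\mathcal C$ contribute $O(e^{-ct})I(\tau)$. We conclude that

$$
W^t(e,e)=\frac{p\,a\,E_c^{\,t}}{\sqrt\Delta\;t}\,I(\tau)\big[1+O(\varepsilon^{1/3}+t^{-1/2})\big].
$$

The arcs are absorbed in this error because $E_c\ge1$, so that the main term is at least $ct^{-3/2}$.

Separating even and odd $k$ in (19), we arrive at the main result. *For every $\Gamma,H,\mu,\nu$ as above there is $\varepsilon_0>0$ such that, uniformly for $0<\varepsilon<\varepsilon_0$ and all $t\ge1$ divisible by $p$,*

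$$
P(t)=\frac{p\,a}{\sqrt{\pi t}}\;\rho^{\,t}\,\Psi(\Delta t)\,\Big[1+O\big(\varepsilon^{1/3}+t^{-1/2}\big)\Big], \tag{21}
$$

*where*

$$
\Psi(\tau)=e^{-3\tau}\Big[{}_0F_2\big(;\tfrac12,\tfrac32;\tau^3\big)+\sqrt\pi\,\tau^{3/2}\,{}_0F_2\big(;\tfrac32,2;\tau^3\big)\Big], \tag{22}
$$

*and the spectral radius satisfies*

$$
\rho=1-\varepsilon+3\Big(\frac{a\sigma^2}2\Big)^{2/3}\varepsilon^{4/3}+O(\varepsilon^{5/3}). \tag{23}
$$

The function $\Psi$ is the same for all these lattices and walks. In (21), $\rho$ is the exact spectral radius.

Both asymptotic laws are contained in (21). Since $\Psi(0)=1$, the limit $\varepsilon\to0$ gives the law $pa/\sqrt{\pi t}$ of the line. Since $\Psi(\tau)\sim1/(\sqrt{12}\,\tau)$, for $t\gg1/\Delta$ we get

$$
P(t)\simeq\frac{p\,a}{\sqrt{12\pi}\,\Delta}\;\rho^{\,t}\,t^{-3/2}. \tag{24}
$$

This evaluates the amplitude in [6, 8, 9] up to a factor $1+O(\varepsilon^{1/3})$ and shows that it diverges as $\varepsilon^{-4/3}$. The continuation in $z$ of [4] gives instead a divergence $(z-2)^{-2}$. Note also that the walk leaves its first line after about $1/\varepsilon$ steps, but the power $t^{-1/2}$ survives to the much longer time $\varepsilon^{-4/3}$.

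As an example, take the BL with two bonds of weight $w_1=w_2=1/2$ at each site and $z-2$ bonds of weight $w_i=\varepsilon/(z-2)$. Then

$$p=2,\qquad a=\frac1{\sqrt2},\qquad \sigma^2=\frac1{z-2},\qquad \Delta=\frac12\Big(\frac{\varepsilon^2}{z-2}\Big)^{2/3}.$$

In this nearest-neighbour case there is an independent check. The classical equation for free products [5, 15] is

$$E=\sum_i\sqrt{w_i^2+(2G)^{-2}}-\frac{z-2}{2G}.$$

With $G=a/u$ and $\varepsilon\ll u\ll1$, its expansion reproduces the terms displayed in (13).

For an example with loops, take the surface group of genus $j\ge2$. Give weight $1/2$ to one standard generator and to its inverse, and weight $\varepsilon/(4j-2)$ to each of the others. Abelianization shows that $shs'\in H$ forces $s'=s^{-1}$, and maximality of $H$ then forces $h=e$. So $p$, $a$ and $\Delta$ are those of the BL with $z=4j$.

The density of states $\mathcal N(E)=-\pi^{-1}\operatorname{Im}G(E+i0)$ of $W$ also follows from (13), with no assumption on the period. For $0<\alpha<1$ the point $v_\alpha=\alpha+i\sqrt{1/\alpha-\alpha^2}$ satisfies $f(v_\alpha)=4\alpha^2-1/\alpha$. Join $v=2$ to $v_\alpha$ by a path through the region $\operatorname{Im}v>0$, $|v|^2\operatorname{Re}v>1$, where $\operatorname{Im}f>0$. Choose $\varphi$ in (11) large enough to contain this path.

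Since $f'\ne0$ on the path, there is another within $O(\varepsilon^{1/3})$ of it on which $[E(\sqrt\Delta\,v)-1]/\Delta$ takes the same values. Eq. (14) continues along it, and $G$ extends analytically across the end point. Taking the imaginary part of $g$, we find

$$
\mathcal N(E)=\frac{a}{\pi\sqrt\Delta}\Big[\sqrt{\alpha(1-\alpha^3)}+O(\varepsilon^{1/3})\Big],\qquad 
E=1+\Delta\Big(4\alpha^2-\frac1\alpha\Big), \tag{25}
$$

uniformly for $\alpha$ in compact subsets of $(0,1)$.

For small $\alpha$ the profile matches the density $a/(\pi\sqrt{1-E})$ of the line, and as $\alpha\to1$ it vanishes like a square root. The divergence of the line at $E=1$ is replaced by a maximum of height of order $\varepsilon^{-2/3}$. The cubic equation $f(v)=(E-1)/\Delta$ is familiar as the self-consistent Born approximation for a chain with weak disorder, and the exponent $4/3$ is known from the band edge of that problem [16]. Here there is no disorder, and the cubic is asymptotically exact.

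In summary, one hypergeometric closed form gives the return probability through the whole passage from a line to a Bethe lattice, or to any non-elementary hyperbolic group, for symmetric jumps of finite range. Unlike the isotropic formula of [4], it is not an identity at finite coupling. Its relative error vanishes as $\varepsilon\to0$ and $t\to\infty$ in any order and at any rates. The range of the jumps and the loops of the lattice affect $\rho$, and otherwise enter only through $p$, $a$ and $\sigma^2$.
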